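\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Decomposition numbers of $\SO_7(q)$ and $\Sp_6(q)$\\ from a uniserial module}
\author{Claude}
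\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Himstedt and Noeske on the
$\ell$-modular decomposition numbers of $\SO_7(q)$ and $\Sp_6(q)$ for odd
primes $\ell\mid q+1$. It treats both groups and all $q$ together and can be
checked by hand. The main tool is an exact functor which turns the permutation
module on flags into a uniserial module.
\end{abstract}

\section{Introduction}

The decomposition matrix of a finite group records how its complex irreducible
characters break up modulo a prime $\ell$. We consider symplectic and
orthogonal groups over $\F_q$ and odd primes $\ell\mid q+1$. The matrix of
$\Sp_4(q)$ was found by White \cite{Wh1,Wh2} up to one entry $\alpha$, which
Okuyama and Waki \cite{OW} determined. For $\Sp_6(q)$, work of White
\cite{Wh3}, An and Hiss \cite{AH1} and K\"ohler \cite{Ko} left two entries
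$\beta$ and $\gamma$ open. Himstedt and Noeske \cite[Theorem~4.3]{HN} computed
them and showed that $\SO_7(q)$ has the same matrix. As they report, Dudas and
Malle obtained the case $(q+1)_\ell>5$ independently; see \cite{DM} for
larger ranks.

This note reproves the theorem of Himstedt and Noeske in full; it is
Theorem~\ref{thm:main} below. Their argument uses the character theory of
maximal parabolic subgroups and the restrictions of unipotent characters to
them \cite{AH1,AH2,HN2}, the earlier results on $\Sp_4(q)$ and $\Sp_6(2^a)$,
the character table of $\mathrm{CSp}_6(q)$, computer algebra, and three
applications of a positivity theorem of Dudas \cite{Du}. Of all this we retain
only one application of Dudas' theorem.

The idea is as follows. Put $m=((q+1)_\ell-1)/2$. There is an exact functor to
the modules of a cyclic block with two simple modules. It sends the permutation
module on flags to a uniserial module in which these two alternate. The image
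of the modular Steinberg module is a subquotient, and it contains them
$m-\beta$ and $m-\gamma$ times. Hence
\[
\beta\le m,\qquad \gamma\le m,\qquad |\beta-\gamma|\le 1 .
\]
In rank two the same holds with $(1,\alpha)$ in place of $(\beta,\gamma)$, so
$\alpha\le\min(m,2)$. Together with standard lower bounds this settles the
case $m\le2$. For $m\ge3$ we also need $\gamma\le2$, which Dudas' theorem gives
when applied to a Coxeter element.

Section~\ref{sec:groups} introduces the groups and Section~\ref{sec:chars} the
ordinary characters we need. Section~\ref{sec:dec} states and proves the
theorem, passing through rank two.

Several ingredients come from earlier work. The functor is a block component of
the Bessel or Fourier--Jacobi model, familiar for groups over local fields
\cite{GGP}, and Lemma~\ref{la:mackey} is the usual orbit computation for such
models (compare \cite{PT}). The projective characters $\Psi_\pm$ are
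essentially those which \cite{HN}, following \cite{AH1}, induces from cyclic
blocks of parabolic subgroups. The remaining projective characters, the method
for the lower bounds and the use of the Coxeter element also follow \cite{HN}.
Module structure was already used to find $\alpha$ in \cite{OW}, and we claim
no priority in rank two. Our contribution is Corollary~\ref{cor:key} and the
short route to the whole matrix that is built around it.

\section{Symplectic and orthogonal groups}\label{sec:groups}

\begin{hypothesis}
Throughout, $q$ is a prime power, $\ell$ is an odd prime dividing $q+1$, and
$2m+1=(q+1)_\ell$ is the $\ell$-part of $q+1$.
\end{hypothesis}

\subsection{Lie theoretic setting}

For $0\le n\le3$ let $G_n=\SO_{2n+1}(q)$ with $q$ arbitrary (the
\emph{orthogonal case}), or $G_n=\Sp_{2n}(q)$ with $q$ odd (the
\emph{symplectic case}). This is no restriction: for even $q$ the special
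isogeny identifies the two groups and their labelled unipotent characters.

The natural module $V_n$ has a basis consisting of hyperbolic pairs
$e_j,e_{-j}$ of weights $\pm\eps_j$, $1\le j\le n$, together with $e_0$ in the
orthogonal case. We regard $V_{n-1}\subset V_n$ and $G_{n-1}\le G_n$. The
simple roots are $\alpha_1=\eps_1$ (respectively $2\eps_1$) and
$\alpha_j=\eps_j-\eps_{j-1}$ for $j\ge2$. We write $X_r$ for the root subgroup
of a root $r$, $B$ for the Borel subgroup and $W$ for the Weyl group.

\subsection{Parabolic subgroups}

The stabilizer of $\langle e_n\rangle$ in $G_n$ is $P_n=L_n\ltimes U_n$, where
$L_n=\GL_1(q)\times G_{n-1}$. For any singular line $x$ let $U(x)$ be the
unipotent radical of its stabilizer. Thus $U(\langle e_{\pm j}\rangle)$ is the
product of the $X_r$ for which $\pm\eps_j$ has positive coefficient in $r$.

In the symplectic case put $S=G_1=\SL_2(q)$. In the orthogonal case fix an
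anisotropic plane $A\subset V_1$ and put $S=\mathrm{O}(A)$, a dihedral group of
order $2(q+1)$. We embed it in $G_n$, $n\ge1$, by letting $s\in S$ act on
$A^\perp$ as the scalar $\det s$. In both cases set
\[
N_1=1,\qquad N_2=U_2,\qquad N_3=U_2U_3,\qquad H_n=S\ltimes N_n .
\]
For $n\ge2$ we have $H_n=(H_n\cap L_n)\ltimes U_n$, and the projection
$L_n\to G_{n-1}$ identifies $H_n\cap L_n$ with $H_{n-1}$.

\section{Characters}\label{sec:chars}

\subsection{Notation}

Let $(K,\mathcal O,k)$ be a splitting $\ell$-modular system. We write $\St_n$
or $\St$ for the Steinberg character and $\Gamma$ for a Gelfand--Graev
character. The latter is projective, and its unipotent part is $\St$.
Harish-Chandra induction from $L$ is denoted by $\sR_L$. We abbreviate
$\sR_{L_n}(1\boxtimes\chi)$ to $\sR\chi$. Since $\ell\nmid q-1$, the map $\sR$
preserves projectivity. For $w\in W$, the Deligne--Lusztig character of the
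trivial character of a torus of type $w$ is denoted by $R_w$.

\subsection{Characters of parabolic subgroups}

Fix a non-trivial additive character $\psi$ of $\F_q$. We define a character
$\omega_n$ of $H_n$.

In the orthogonal case $U_2\cong V_1$, and $(t,g)\in L_2$ acts on it by
$v\mapsto tgv$. Let $\lambda$ be a linear form on $V_1$ with kernel $A$. It is
fixed by $S$, so $\psi\circ\lambda$ extends to a linear character $\omega_2$
of $H_2$ which is trivial on $S$.

In the symplectic case $U_2$ is a Heisenberg group with centre $X_{2\eps_2}$,
and $\omega_2$ is the Weil character of $H_2$, of degree $q$ and with central
character $\psi$ \cite{Ger}. In its Schr\"odinger model one sees that
\begin{equation}\label{eq:weil}
\text{the fixed space of $X_{\eps_1+\eps_2}$ is a line, on which $X_{2\eps_1}$
acts trivially.}
\end{equation}

In both cases let $\omega_1=\omega_2|_S$. The linear character
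$u\mapsto\psi((ue_{-3},e_2))$ of $U_3$ is non-trivial on $X_{\alpha_3}$. It is
invariant under $H_3\cap L_3$, since each element of this group multiplies
$e_2$ and $e_3$ by the same scalar. Let $\omega_3$ be the extension of
$\omega_2$ to $H_3$ on which $U_3$ acts through this character.

For a $G_n$-module $M$ over $K$ or $k$ consider the $S$-module
\[
\sD(M)=(\omega_n^*\otimes M)^{N_n},
\]
where $\omega_n$ now stands for the corresponding module. As $\ell\nmid|N_n|$,
the functor $\sD$ is exact, preserves projectives and commutes with reduction
modulo $\ell$. On characters,
$\ip{\sD\chi}{\xi}=\ip{\chi|_{H_n}}{\omega_n\xi}$ for $\xi\in\Irr(S)$.

\begin{lemma}\label{la:mackey}
Let $n\in\{2,3\}$ and let $\xi\in\Irr(S)$, assumed cuspidal in the symplectic
case. Then $\ip{\sD\sR\chi}{\xi}=\ip{\sD\chi}{\xi}$ for every character $\chi$
of $G_{n-1}$. Moreover $\sD\St_n=\sD\St_{n-1}$.
\end{lemma}

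\begin{proof}
By Mackey's formula, $\ip{(\sR\chi)|_{H_n}}{\omega_n\xi}$ is a sum over the
$H_n$-orbits of singular lines $x$. The term of $x$ vanishes unless
$H_n\cap U(x)$ has a non-zero fixed vector in $\omega_n\xi$. By the Bruhat
decomposition, every orbit contains a line in $V_1$ or some
$\langle e_{\pm j}\rangle$ with $j\ge2$. There is no such fixed vector in the
following cases.
\begin{itemize}
\item $x=\langle e_2\rangle$: here $U_2\le U(x)$.
\item $n=3$ and $x=\langle e_3\rangle$ or $\langle e_{-2}\rangle$: here
$X_{\alpha_3}\le U(x)$.
\item $x\subset V_1$, orthogonal case: $U(x)$ contains the subgroup $x$ of
$U_2\cong V_1$, and $\lambda(x)\ne0$ because $A$ is anisotropic.
\item $x\subset V_1$, symplectic case: we may take $x=\langle e_1\rangle$.
Then $X_{\eps_1+\eps_2}X_{2\eps_1}\le U(x)$, and we use \eqref{eq:weil} and the
cuspidality of $\xi$.
\end{itemize}
There remains $x=\langle e_{-n}\rangle$. Its stabilizer in $H_n$ is
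$H_n\cap L_n\cong H_{n-1}$, so it contributes $\ip{\sD\chi}{\xi}$. The last
assertion follows from $\St_n|_{P_n}=\Ind_{L_n}^{P_n}\St_{L_n}$
\cite[6.3.3]{Ca} and $P_n=H_nL_n$.
\end{proof}

\subsection{Characters of symplectic and orthogonal groups}

We label unipotent characters as in \cite[13.8]{Ca}. Those in the principal
series are written $[\mu,\nu]$, with $[n,-]=1$ and $[-,1^n]=\St_n$.
Harish-Chandra induction of these is induction in the Weyl group; in particular
$\sR$ adds a box in all possible ways. The group $G_2$ has one more unipotent
character $\theta$, which is cuspidal of degree $q(q-1)^2/2$. The group $G_3$
has two more, namely the constituents $[1,-,3]$ and $[-,1,3]$ of $\sR\theta$,
in order of increasing degree. The names $\rho_1,\dots,\rho_{10}$ for ten of
the unipotent characters of $G_3$ are fixed in Table~\ref{tab:main}.

Let $T$ be the torus of order $q+1$ in the Levi subgroup $T\times G_{n-1}$,
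and define $\sE\chi=-R_{T\times G_{n-1}}^{G_n}(1\boxtimes\chi)$ by Lusztig
induction. By Asai's formula \cite{As} (see \cite[Theorem~3.2]{LM}), for
unipotent $\chi$ this is a signed sum over all ways of adding a $1$-cohook to
the symbol of $\chi$, that is, of moving an entry $a$ to the other row as
$a+1$. We obtain $\sE1=\St_1-1$ in rank one, and then
\begin{equation}\label{eq:E}
\begin{aligned}
\sE[1,-]&=-[2,-]+[-,2]+\theta, & \sE\St_1&=-[1^2,-]-\theta+\St_2,\\
\sE[2,-]&=-\rho_1+\rho_3+\rho_4, & \sE[1^2,-]&=-\rho_2+\rho_5+\rho_9,\\
\sE[-,2]&=-\rho_4-\rho_6+\rho_7, & \sE\theta&=-\rho_3+\rho_5-\rho_6+\rho_8,\\
\sE\St_2&=-\rho_8-\rho_9+\rho_{10}.
\end{aligned}
\end{equation}
The signs can also be recovered from the polynomial identity
$(\sE\chi)(1)=\chi(1)(q^{2n}-1)/(q+1)$. Note that $\sE^n1=(-1)^nR_{w_0}$, where
$w_0$ is the longest element of $W$. For $n=3$ and a Coxeter element $c$ we
have, by \cite{Lu},
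\begin{equation}\label{eq:cox}
R_c=\rho_1-\rho_2+\rho_4+\rho_7-\rho_9-\rho_{10}.
\end{equation}

\begin{lemma}\label{la:theta}
In the orthogonal case $\sD\theta$ is a linear character which is trivial on
$\SO(A)$. In the symplectic case it is irreducible and cuspidal of degree
$(q-1)/2$.
\end{lemma}

\begin{proof}
Let $U'\le U_2$ be the product of the two non-simple positive root subgroups of
$G_2$. Then $\Ind_{U'}^{G_2}1$ is a sum of Gelfand--Graev characters and of
characters Harish-Chandra induced from proper Levi subgroups. None of these
contains $\theta$, so
\begin{equation}\label{eq:nofix}
\text{no conjugate of $U'$ has a non-zero fixed vector in $\theta$.}
\end{equation}

In the orthogonal case the $G_1$-conjugates of $U'=\langle e_0,e_1\rangle$ are
the planes in $V_1$ with exactly one singular line. So $\theta|_{U_2}$ is a sum
of characters $\psi\circ\mu$ for which $\ker\mu$ is a hyperbolic or anisotropic
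plane. These forms $\mu$ make up two $L_2$-orbits, of lengths $q(q^2-1)/2$ and
$q(q-1)^2/2=\theta(1)$. Hence $\theta|_{U_2}$ is the sum over the second orbit,
and $\sD\theta$ is linear. An element $s\ne1$ of $\SO(A)$ fixes only the $q-1$
multiples of $\lambda$ in this orbit, so $\theta(s)=(q-1)\,\sD\theta(s)$. Now
let $s$ generate $\SO(A)$. As $s^4\ne1$, the elements $s$ and $s^2$ have the
same connected centralizer. Unipotent characters therefore agree on them
\cite[7.6]{DL}, and $\sD\theta(s)=1$.

In the symplectic case $U'=X_{\eps_1+\eps_2}X_{2\eps_2}$, and every linear
character of $U_2$ is trivial on a conjugate of $U'$. So $\theta|_{U_2}$
involves only the $q-1$ irreducible characters of degree $q$. Diagonal
automorphisms fix $\theta$ and permute these transitively, so $\sD\theta$ has
degree $(q-1)/2$. By \eqref{eq:weil}, a non-zero $X_{2\eps_1}$-fixed vector in
$\sD\theta$ would give one in $\theta$ fixed by
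$X_{\eps_1+\eps_2}X_{2\eps_1}$, against \eqref{eq:nofix}. Thus $\sD\theta$ is
cuspidal, and no cuspidal character of $\SL_2(q)$ has smaller degree.
\end{proof}

\section{Decomposition numbers}\label{sec:dec}

\begin{theorem}[Himstedt--Noeske]\label{thm:main}
Let $q$ be any prime power and $\ell$ an odd prime dividing $q+1$. The
unipotent characters in the principal $\ell$-block of $\SO_7(q)$ and of
$\Sp_6(q)$ decompose as in Table~\ref{tab:main}, with
$\alpha=\gamma=\min(m,2)$ and $\beta=\min(m,3)$. That is,
$(\alpha,\beta,\gamma)$ equals $(1,1,1)$, $(2,2,2)$ or $(2,3,2)$ according as
$(q+1)_\ell$ is $3$, $5$ or greater than $5$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|ll|cccccccccc|}
\hline
&&\varphi_1&\varphi_2&\varphi_3&\varphi_4&\varphi_5&\varphi_6&\varphi_7&
\varphi_8&\varphi_9&\varphi_{10}\\ \hline
\rho_1&{[3,-]}&1&.&.&.&.&.&.&.&.&.\\
\rho_2&{[2,1]}&1&1&.&.&.&.&.&.&.&.\\
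\rho_3&{[-,3]}&1&.&1&.&.&.&.&.&.&.\\
\rho_4&{[1,-,3]}&.&.&.&1&.&.&.&.&.&.\\
\rho_5&{[1,2]}&1&1&1&.&1&.&.&.&.&.\\
\rho_6&{[1^2,1]}&1&1&.&.&1&1&.&.&.&.\\
\rho_7&{[1,1^2]}&1&1&1&\alpha&1&1&1&.&.&.\\
\rho_8&{[1^3,-]}&1&.&.&.&.&1&.&1&.&.\\
\rho_9&{[-,1,3]}&.&.&.&1&.&.&.&.&1&.\\
\rho_{10}&{[-,1^3]}&1&.&1&\alpha&1&1&1&\beta&\gamma&1\\ \hline
\end{array}
\]
\caption{Decomposition numbers for the principal block of $G_3$.}
\label{tab:main}
\end{table}

\subsection{Relations}

We use two general facts, valid since $\ell$ is odd. First, the restrictions of
the unipotent characters to the $\ell$-regular classes form a $\mathbb Z$-basis
of the virtual Brauer characters of the unipotent blocks \cite{GH,Ge}. Second,
the unipotent characters in the principal block of $G_n$ are the constituents
of $R_{w_0}$ \cite{CE}. By \eqref{eq:E} these are $\rho_1,\dots,\rho_{10}$ if
$n=3$. If $n=2$ they are all except $[1,1]$, which has defect zero.

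We therefore write virtual Brauer characters as combinations of unipotent
characters, discarding all terms outside the principal block. A \emph{Brauer
character} is the character of an actual module.

\begin{lemma}\label{la:E}
If $j\le m$ and $\chi$ is a unipotent character of $G_{n-j}$, then $\sE^j\chi$
is a Brauer character of $G_n$.
\end{lemma}

\begin{proof}
Choose non-trivial characters $\eta_1,\dots,\eta_j$ of $T$ of $\ell$-power
order, no two of them equal or inverse. The corresponding element of the dual
group has as centralizer the dual of the Levi subgroup $M=T^j\times G_{n-j}$.
So $(-1)^jR_M^{G_n}(\eta_1\boxtimes\dots\boxtimes\eta_j\boxtimes\chi)$ is an
irreducible character \cite[13.25]{DiMi}. By the character formula
\cite[12.2]{DiMi} it agrees with $\sE^j\chi$ on $\ell$-regular elements.
\end{proof}

\begin{lemma}\label{la:dual}
Let $\chi_1,\dots,\chi_r$ be the unipotent characters in the principal block,
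and let $\Psi_1,\dots,\Psi_r$ be projective characters such that
$(\ip{\Psi_j}{\chi_i})_{i,j}$ is lower unitriangular. Define virtual Brauer
characters $b_i$ by $\ip{\Psi_j}{b_i}=\delta_{ij}$. Then the irreducible Brauer
characters of the block can be numbered so that
\[
\varphi_i=b_i+\sum_{j<i}a_{ij}b_j\qquad\text{with }a_{ij}\ge0 .
\]
If $\chi=\sum_{j\le i}x_jb_j$ is a Brauer character with $x_i>0$, then so is
$\chi-x_i\varphi_i$. In particular $a_{ij}\le x_j$ for all $j<i$.
\end{lemma}

\begin{proof}
The given matrix is the product of the decomposition matrix and the matrix
$(\ip{\Psi_j}{\varphi_i})_{i,j}$. Both are square with entries in
$\mathbb Z_{\ge0}$, so both are lower unitriangular for a suitable numbering of
the $\varphi_i$. The rest follows by expanding $\chi$ in the $\varphi_j$.
\end{proof}

\subsection{A cyclic block}

In the orthogonal case consider the principal block of the dihedral group $S$,
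and let $\xi_\pm$ be the two linear characters trivial on $\SO(A)$. In the
symplectic case let $\xi_\pm$ be the two cuspidal characters of $\SL_2(q)$ of
degree $(q-1)/2$, and consider their block. It consists of cuspidal characters;
see \cite{Bo}. In both cases the Brauer tree is
\[
\xi_+\ \text{------}\ \Xi\ \text{------}\ \xi_- ,
\]
where $\Xi$ is the sum of the $m$ exceptional characters. So the projective
indecomposable modules $Q_\pm$ have characters $\xi_\pm+\Xi$. They are
uniserial, and their composition factors are alternately $\xi_+$ and $\xi_-$.

Let $\cF$ be the component of $\sD$ in this block. The character
$\overline{\omega}_1$ is trivial or is the sum of one of $\xi_\pm$ and a
principal series character. We choose the signs so that
$\cF(1_{G_1})=\xi_+$. The characters
\[
\Psi_\pm=\Ind_{H_n}^{G_n}\bigl(\omega_n\cdot(\xi_\pm+\Xi)\bigr)
\]
are projective, and $\ip{\Psi_\pm}{\varphi}$ is the multiplicity of $\xi_\pm$
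in the Brauer character $\cF\varphi$.

\begin{lemma}\label{la:ps}
For $n\in\{2,3\}$ we have $\cF(\Ind_B^{G_n}1)=\xi_++\Xi$. More precisely,
$\cF\St_n=\Xi$ and $\cF[1^n,-]=\xi_+$, and $\cF$ kills all other constituents
of $\Ind_B^{G_n}1$.
\end{lemma}

\begin{proof}
We start in rank one. As $\ell\nmid|B|$, the character $\cF(1+\St_1)$ is
projective, and it contains $\xi_+$. It is also multiplicity-free. In the
orthogonal case this holds because $\SO(A)$ acts regularly on $G_1/B$. In the
symplectic case $\overline\omega_1|_B$ is the sum of a character of the torus
and a character induced from a non-trivial character of $X_{\alpha_1}$. So
$\overline\omega_1\cdot\Ind_B^S1$ is the sum of a principal series character
and a Gelfand--Graev character, and the latter is multiplicity-free. Thus
$\cF(1+\St_1)=\xi_++\Xi$ and $\cF\St_1=\Xi$.

Lemma~\ref{la:mackey} now gives $\cF(\Ind_B^{G_n}1)=\xi_++\Xi$,
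$\cF\St_n=\Xi$ and $\cF(\sR^{n-1}1)=\xi_+$. Hence exactly one further
constituent survives. It occurs once in $\Ind_B^{G_n}1$ and it occurs in
$\sR^{n-1}1$, so it is $[n,-]$ or $[1^n,-]$. But $\sD[n,-]=0$.
\end{proof}

\begin{corollary}\label{cor:key}
If $n\in\{2,3\}$ and $\varphi$ is an irreducible Brauer constituent of $\St_n$,
then
\[
|\ip{\Psi_+}{\varphi}-\ip{\Psi_-}{\varphi}|\le1 .
\]
\end{corollary}

\begin{proof}
The module $k[G_n/B]$ is projective, so $\cF(k[G_n/B])\cong Q_+$ by
Lemma~\ref{la:ps}. It has $\varphi$ as a composition factor. By exactness
$\cF\varphi$ is a subquotient of $Q_+$, so its composition factors alternate.
\end{proof}

\begin{lemma}\label{la:cusp}
We have $\cF\theta=\cF\rho_9=\xi_-$ and $\cF\rho_4=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{la:theta}, $\cF\theta$ is $\xi_+$ or $\xi_-$. Suppose it is
$\xi_+$. The Brauer character $\sE\St_1=\St_2-[1^2,-]-\theta$ has an
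irreducible constituent $\varphi$ with $\ip{\Gamma}{\varphi}=1$. It can occur
in no unipotent character other than $\St_2$, so it occurs in $\St_2$.
Moreover $\varphi-\St_2$ is a combination of the other unipotent characters,
all of which are now orthogonal to $\Psi_-$. So $\ip{\Psi_-}{\varphi}=m$,
whereas $\ip{\Psi_+}{\varphi}\le\ip{\Psi_+}{\sE\St_1}=m-2$. This contradicts
Corollary~\ref{cor:key}.

Now $\cF\rho_4+\cF\rho_9=\cF\sR\theta=\xi_-$ by Lemma~\ref{la:mackey}. The
Brauer character $\sE[-,2]=\rho_7-\rho_6-\rho_4$ has image $-\cF\rho_4$, so
$\cF\rho_4=0$.
\end{proof}

\subsection{The decomposition numbers in rank two}

Let $\sigma$ and $\tau$ denote the Brauer characters $\St-1$ of $G_1$ and of
$\GL_2(q)$. They are afforded by the heart of the permutation module on the
projective line, and are irreducible and cuspidal.

\begin{lemma}\label{la:rank2}
With $\alpha=\min(m,2)$, the irreducible Brauer characters in the principal
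block of $G_2$ are
\[
\varphi'_1=1,\quad \varphi'_2=[1^2,-]-1,\quad \varphi'_3=[-,2]-1,\quad
\varphi'_4=\theta,\quad
\varphi'_5=\St_2-\varphi_1'-\varphi_2'-\varphi_3'-\alpha\theta .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{la:dual} to the following projective characters.
\[
\begin{array}{|c|ccccc|}
\hline
&\Ind_B^{G_2}1&\sR_{\GL_2}\Gamma&\sR\Gamma&\Psi_-&\Gamma\\ \hline
{[2,-]}&1&.&.&.&.\\
{[1^2,-]}&1&1&.&.&.\\
{[-,2]}&1&.&1&.&.\\
\theta&.&.&.&1&.\\
\St_2&1&1&1&m&1\\ \hline
\end{array}
\]
The rows express the unipotent characters in the basis $b_1,\dots,b_5$. Clearly
$\varphi_1'=b_1$ and $\varphi_4'=b_4$. We have the Brauer characters
\begin{align*}
\sR_{\GL_2}\tau&=\St_2+[1^2,-]-[-,2]-1=2b_2+mb_4+b_5,\\
\sR\sigma&=\St_2-[1^2,-]+[-,2]-1=2b_3+mb_4+b_5 .
\end{align*}
Both contain $\varphi_5'$, so $\varphi_5'=b_5+(m-\alpha)b_4$ for some integer
$\alpha\le m$. Removing $\varphi'_5$ and the remaining copies of $\varphi_4'$
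leaves the Brauer characters $2b_2$ and $2b_3$. Thus $\varphi_2'=b_2$ and
$\varphi_3'=b_3$, and only the value of $\alpha$ is left to find.

By \eqref{eq:E}, $\sE\St_1=b_3+(m-1)b_4+b_5$ and $\sE^21=(m-2)b_4+b_5$. So
Lemmas~\ref{la:E} and \ref{la:dual} give $\alpha\ge\min(m,2)$. Finally
$\ip{\Psi_+}{\varphi'_5}=m-1$ and $\ip{\Psi_-}{\varphi_5'}=m-\alpha$, whence
$\alpha\le2$ by Corollary~\ref{cor:key}.
\end{proof}

\subsection{Approximations}

From now on $n=3$ and $\alpha=\min(m,2)$.

\begin{lemma}\label{la:approx}
Table~\ref{tab:main} is the decomposition matrix for some integers
$\beta,\gamma\le m$ with $|\beta-\gamma|\le1$.
\end{lemma}

\begin{proof}
Let $\Phi_i'$ be the character of the projective cover of $\varphi_i'$, and let
$L'=\GL_2(q)\times G_1$. Take for $\Psi_1,\dots,\Psi_{10}$ the projective
characters
\[
\sR\Phi_1',\quad \sR[1,1],\quad \sR\Phi_3',\quad \sR\Phi_4',\quad
\sR_{L'}\Gamma,\quad \sR\Phi_2',\quad \sR\Phi_5',\quad \Psi_+,\quad
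\Psi_-,\quad \Gamma .
\]
By Lemmas~\ref{la:ps}, \ref{la:cusp} and \ref{la:rank2}, their scalar products
with the $\rho_i$ form Table~\ref{tab:main} with $m$ in place of both $\beta$
and $\gamma$. So Lemma~\ref{la:dual} applies, and the rows of this matrix
express the $\rho_i$ in the basis $b_1,\dots,b_{10}$. We have the Brauer
characters
\begin{align*}
\sE\theta&=-\rho_3+\rho_5-\rho_6+\rho_8=b_8,\\
\sR\varphi_2'&=-\rho_1-\rho_2+\rho_6+\rho_8=b_5+2b_6+b_8,\\
\sR\varphi_3'&=-\rho_1-\rho_2+\rho_3+\rho_5=2b_3+b_5,\\
Y:=\sR\varphi_5'&=\rho_1+\rho_2-\rho_3-\rho_5-\rho_6+\rho_7-\rho_8+\rho_{10}
-\alpha(\rho_4+\rho_9)\\
&=2b_7+(m-1)b_8+(m-\alpha)b_9+b_{10},\\
Y':=\sR_{L'}(\tau\boxtimes\sigma)
&=\rho_1-\rho_2-\rho_3+\rho_5+\rho_6-\rho_7-\rho_8+\rho_{10}\\
&=2b_5+(m-1)b_8+mb_9+b_{10}.
\end{align*}
From $\rho_1$, $\rho_4$ and $\sE\theta$ we get $\varphi_i=b_i$ for $i=1,4,8$.
Both $Y$ and $Y'$ contain $\varphi_{10}$, so
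\begin{equation}\label{eq:phi10}
\varphi_{10}=b_{10}+(m-\beta)b_8+(m-\gamma)b_9
\end{equation}
with $\beta,\gamma\le m$ and $\gamma\ge\alpha>0$. We show that $\varphi_i=b_i$
for the remaining $i\le9$.
\begin{itemize}
\item Both $Y'-\varphi_{10}=2b_5+(\beta-1)b_8+\gamma b_9$ and
$\rho_9=b_4+b_9$ contain $\varphi_9$. So $\varphi_9=b_9$.
\item Removing all copies of $\varphi_{10},\varphi_9,\varphi_8$ from $Y$ and
$Y'$ leaves $2b_7$ and $2b_5$. So $\varphi_7=b_7$ and $\varphi_5=b_5$.
\item Both $\sR\varphi_2'-\varphi_8=b_5+2b_6$ and $\rho_8-\varphi_8=b_1+b_6$
contain $\varphi_6$. So $\varphi_6=b_6$.
\item From $\sR\varphi_3'-\varphi_5=2b_3$ we get $\varphi_3=b_3$.
\item The permutation module on singular lines has dimension
$(q^6-1)/(q-1)$, which is divisible by $\ell$. Hence it has at least two
trivial composition factors. Its principal block part is
$\rho_1+\rho_2=2b_1+b_2$, so $\varphi_2=b_2$.
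\end{itemize}
Together with \eqref{eq:phi10} this gives Table~\ref{tab:main}. Since
$\ip{\Psi_+}{\varphi_{10}}=m-\beta$ and $\ip{\Psi_-}{\varphi_{10}}=m-\gamma$,
Corollary~\ref{cor:key} yields $|\beta-\gamma|\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:E},
\begin{align*}
\sE\St_2&=b_3+(\alpha-1)b_4+b_5+b_7+(m-1)b_8+(m-1)b_9+b_{10},\\
\sE^2\St_1&=(\alpha-2)b_4+b_7+(m-2)b_8+(m-2)b_9+b_{10},\\
\sE^31&=(m-3)b_8+(m-2)b_9+b_{10}.
\end{align*}
By Lemma~\ref{la:E} these are Brauer characters for $m\ge1$, $m\ge2$ and
$m\ge3$, respectively, and then they contain $\varphi_{10}$. Comparison with
\eqref{eq:phi10} gives
\[
\beta\ge\min(m,3),\qquad \gamma\ge\min(m,2).
\]
As $\beta,\gamma\le m$, this proves the theorem for $m\le2$. As
$\beta\le\gamma+1$, for $m\ge3$ it suffices to show that $\gamma\le2$.

We use the following theorem of Dudas \cite[Proposition~1.5]{Du}, which rests
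on \cite{BR}; see also \cite[Chapter~1]{DM}. \emph{Let $\varphi$ be an
irreducible Brauer character in a unipotent block, written as a combination of
unipotent characters, and let $w\in W$. If $\ip{R_v}{\varphi}=0$ for all $v<w$
in the Bruhat order, then $(-1)^{l(w)}\ip{R_w}{\varphi}\ge0$.}

By \eqref{eq:phi10} and the formula for $\sE^31=-R_{w_0}$,
\begin{equation}\label{eq:last}
\varphi_{10}=-R_{w_0}+(3-\beta)(\rho_8-\rho_6+\rho_5-\rho_3)
+(2-\gamma)(\rho_9-\rho_4).
\end{equation}
Each of the three terms has zero Harish-Chandra restriction to every proper
standard Levi subgroup. For $R_{w_0}$ this holds because $w_0$ lies in no
proper parabolic subgroup of $W$, and for the other two it follows from the
branching rules. Let $c$ be a Coxeter element, of length $3$. Every $v<c$ lies
in a proper standard parabolic subgroup, so $R_v$ is Harish-Chandra induced and
$\ip{R_v}{\varphi_{10}}=0$. Now $\ip{R_c}{R_{w_0}}=0$, and \eqref{eq:cox} gives
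\[
0\le-\ip{R_c}{\varphi_{10}}=2(2-\gamma).
\]
Thus $\gamma\le2$, and the proof is complete. \qed

\begin{remark}
The proof also yields the modular Harish-Chandra series listed in \cite{HN}. By
\eqref{eq:last} and the lines following it, $\varphi_8$, $\varphi_9$ and
$\varphi_{10}$ are cuspidal, and so is $\varphi_5'=R_{w_0}+(2-\alpha)\theta$ in
rank two. For $j\le7$ the principal block part of $\Psi_j$ is the projective
cover of $\varphi_j$, and it is induced from the projective cover of a simple
module $X$ of a Levi subgroup. So $\varphi_j$ is a quotient of the
Harish-Chandra induction of $X$ and belongs to the series determined by $X$.
The same argument applies to $\varphi_2'$ and $\varphi_3'$. Hence $\varphi_1$
and $\varphi_2$ lie in the principal series, and $\varphi_3,\dots,\varphi_7$
lie in the series of $\sigma$, $\theta$, $\tau\boxtimes\sigma$, $\tau$ and
$\varphi_5'$, respectively.
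\end{remark}

\end{document}
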